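\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{axiom}{Axiom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\notci}{\mathrel{\not\!\perp\!\!\!\perp}}
\newcommand{\sep}{\perp_{\sigma}}
\newcommand{\cd}{\mid}
\newcommand{\an}{\mathrm{an}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\cause}{\mathrm{cause}}
\newcommand{\icause}{\iota\mathrm{cause}}
\newcommand{\Pd}[1]{P_{\mathrm{do}(#1)}}
\newcommand{\Fam}{\mathcal{P}_{\mathrm{do}}}
\newcommand{\erk}{\hfill$\Diamond$}

\title{A Short Proof of the Markov Properties of\\ Interventional Probability Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

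\begin{document}
\maketitle

\begin{abstract}
Sadeghi and Soo derive causal graphs from a family of single-variable interventions, and their main results are global Markov properties for these graphs. The substance of these results is that, under intersection and composition, the pairwise Markov property implies the global one in graphs with bidirected edges and directed cycles. We prove this implication from the definitions, by one induction over ancestral sets. The proof uses no acyclification, no maximal graphs, and no earlier Markov theorem, and it applies to every directed mixed graph. The causal theorems follow in a few lines. Their original proofs rely on two properties of the derived graph that can fail, and we show by Gaussian examples that the theorems, read literally, fail with them. We make both properties explicit, and give a correction of the graph under which the original hypotheses suffice.

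\medskip
\noindent\emph{Keywords:} causal graphs; compositional graphoids; directed cycles; interventional distributions; Markov properties.
\end{abstract}

\section{Introduction}

One can test whether a variable influences another by setting the first at random and watching the second. Sadeghi and Soo \cite{ss} build a theory of causality on experiments of this kind. They start from one joint distribution $\Pd{i}$ for each variable $i$, and compute from these an intervened graph $G_i$ for each $i$, together with a causal graph $G$. Their main theorem says that $\Pd{i}$ is Markovian to $G_i$. Its companion says that an observational distribution, suitably linked to the family, is Markovian to $G$.

The graphs are designed so that a missing edge records one conditional independence of two variables. The difficulty is to pass from these few statements to all the statements given by graph separation. In this paper, we give a short and self-contained argument for this passage.

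\subsection{Key results}
Theorem \ref{thm:pair} states that a distribution with the intersection and composition properties is Markovian to a directed mixed graph if and only if each separable pair is independent given its ancestors. This contains \cite[Theorem 2]{ss}, where the graph is bowless and the independence is assumed for all non-adjacent pairs. (Statement numbers and remarks about \cite{ss} refer to its arXiv version; we have not compared the journal version.)

The idea is as follows. A separation divides an ancestral set into two sides, and this division survives the removal of a terminal strongly connected component. Induction and composition deal with each node that survives some such removal on its own side. Any two remaining nodes on opposite sides have all the other nodes as ancestors, so the pairwise property and intersection deal with them.

We deduce the main theorem \cite[Theorem 26]{ss} in Theorem \ref{thm:int}, and its companion \cite[Theorem 28]{ss} in Theorem \ref{thm:obs}. Each needs a qualification.
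\begin{itemize}
\item Direct cause is described in \cite{ss} both by a conditional dependence and by an iterative procedure, and the two descriptions can disagree. With the first, which is the one used in the original proof, we obtain the main theorem with its hypotheses unchanged. With the second it is false (Example \ref{ex:one}), and Theorem \ref{thm:int} says exactly when its conclusion holds.
\item The original proof of the companion theorem identifies causes with ancestors. We state this as a hypothesis, and prove it when the main theorem applies to every $\Pd{i}$. Without it the theorem is false under either description (Example \ref{ex:two}).
\end{itemize}
Corollary \ref{cor:repair} gives both theorems, with no added hypothesis, after a correction of the procedure.

\subsection{Related works}
For undirected graphs, the passage from the pairwise to the global property under intersection is due to Pearl and Paz; see \cite{pearl}. Sadeghi and Lauritzen \cite{sl} proved it under intersection and composition for maximal ribbonless graphs, answering a question of Kang and Tian \cite{kt}. The closest earlier result is that of Lauritzen and Sadeghi \cite[Theorem 4]{ls} for maximal chain mixed graphs; a non-maximal version appears in \cite[Proposition 8]{tss}. The proof in \cite{ls} uses the fact that graph separation is itself a compositional graphoid, and runs several inductions that move single nodes into or out of the conditioning set. To allow cycles, the proof in \cite{ss} builds the acyclification of the graph, transfers the pairwise property to it, applies \cite{ls}, and returns by the separation equivalence of \cite{bfpm,fm}. Lemmas \ref{lem:split} and \ref{lem:ind} below replace this whole chain, including the results it quotes.

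Some of our ingredients are familiar. Lemma \ref{lem:split}(a) adapts to cycles the test for $d$-separation that deletes the arrows leaving the conditioning set \cite[Chapter 4]{darwiche}, which is a relative of the moralization criterion \cite{ldll}. That separable pairs are separated by their ancestors is known; see \cite{rs,ss}. Ancestral sets and their childless nodes are the basis of Richardson's local Markov property \cite{ric}. Our contribution is the induction in Lemma \ref{lem:ind}.

\subsection{Structure of the manuscript}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:pair} contains the main argument, which is applied to interventional distributions in Section \ref{sec:int} and to observational ones in Section \ref{sec:obs}. Section \ref{sec:cases} gives the two examples and the correction, and Section \ref{sec:summary} closes with a discussion.

\section{Preliminaries}\label{sec:prelim}

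\subsection{Independence properties}
Let $V$ be a finite set, and let $P$ be the law of a random vector $(X_i)_{i\in V}$. For disjoint $A,B,C\subseteq V$, the notation $A\ci_P B\cd C$ means that $X_A$ and $X_B$ are independent given $X_C$; we drop the subscript when $P$ is clear. This relation is symmetric in $A$ and $B$, and holds if either is empty. It always satisfies the first three of the following properties \cite{pearl}, in which the four sets are disjoint:
\begin{align*}
&\text{decomposition:} && A\ci B\cup D\cd C \ \Rightarrow\ A\ci B\cd C;\\
&\text{weak union:} && A\ci B\cup D\cd C \ \Rightarrow\ A\ci B\cd C\cup D;\\
&\text{contraction:} && A\ci B\cd C\cup D \text{ and } A\ci D\cd C \ \Rightarrow\ A\ci B\cup D\cd C;\\
&\text{intersection:} && A\ci B\cd C\cup D \text{ and } A\ci D\cd C\cup B \ \Rightarrow\ A\ci B\cup D\cd C;\\
&\text{composition:} && A\ci B\cd C \text{ and } A\ci D\cd C \ \Rightarrow\ A\ci B\cup D\cd C.
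\end{align*}
Regular Gaussian laws satisfy all five. We use intersection in the following form: for disjoint $A,B\subseteq U\subseteq V$,
\begin{equation}\label{eq:inter}
a\ci b\cd U\setminus\{a,b\}\ \text{ for all } a\in A,\ b\in B
\quad\Longrightarrow\quad A\ci B\cd U\setminus(A\cup B).
\end{equation}
To obtain it, fix $a$ and merge the elements of $B$ one at a time, and then merge those of $A$.

\subsection{Graphs}
A \emph{directed mixed graph} on $V$ has \emph{arrows} $u\to v$, with \emph{tail} $u$, and \emph{arcs} $u\leftrightarrow v$, where $u\neq v$. Directed cycles and multiple edges are allowed. A \emph{path} has specified edges and repeats no node. An inner node of a path is a \emph{collider} if both of its edges on the path have an arrowhead at it.

Let $\An(A)$ be the set of nodes with a directed path, possibly of length zero, to a node of $A$, and let $\an(A)=\An(A)\setminus A$ be the set of \emph{ancestors} of $A$. A set $U$ is \emph{ancestral} if $\An(U)=U$. By a \emph{component} we always mean a strongly connected component: $u$ and $v$ lie in the same component if $u\in\An(v)$ and $v\in\An(u)$. We call an arrow between different components an \emph{exit}.

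\subsection{Markov properties}
We use the $\sigma$-separation of Forr\'e and Mooij \cite{fm}. A path whose endpoints are outside $C$ is \emph{$\sigma$-connecting given $C$} if all its colliders lie in $\An(C)$ and it contains no exit with tail in $C$. For disjoint $A,B,C$, we write $A\sep B\cd C$ if no such path joins $A$ to $B$. A distribution $P$ is \emph{Markovian} to the graph if $A\sep B\cd C$ always implies $A\ci_P B\cd C$.

Distinct nodes $j,k$ are \emph{separable} if $j\sep k\cd C$ for some $C$. Adjacent nodes are never separable. We consider the pairwise property
\begin{equation}\label{eq:pmp}
j\ci_P k\cd\an(\{j,k\})\quad\text{for every separable pair } j,k. \tag{P}
\end{equation}
It is implied by the pairwise Markov property of \cite{ss}, which asks the same of every non-adjacent pair.

\section{Pairwise and global Markov properties}\label{sec:pair}
Throughout this section, we fix a directed mixed graph.

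\subsection{Splits of ancestral sets}
A \emph{split} is a pair $(L,R)$ of disjoint, possibly empty, sets of nodes such that $L\cup R$ is ancestral and every edge between $L$ and $R$ is an exit. Its \emph{boundary} $\partial$ is the set of tails of these edges.

\begin{lemma}[Separations and splits]\label{lem:split}
\leavevmode
\begin{enumerate}
\item[(a)] If $A\sep B\cd C$, then there is a split with $A\subseteq L$, $B\subseteq R$, and $\partial\subseteq C\subseteq L\cup R$.
\item[(b)] If $(L,R)$ is a split, $a\in L\setminus\partial$, and $b\in R\setminus\partial$, then $a\sep b\cd\an(\{a,b\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H$ be the subgraph induced by $U=\An(A\cup B\cup C)$, with all exits whose tail is in $C$ deleted. It suffices to show that no path of $H$ joins $A$ to $B$. Indeed, we can then let $L$ consist of $A$ and the nodes joined to $A$ by a path of $H$, and put $R=U\setminus L$.

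Suppose otherwise, and choose such a path $\pi$ with the fewest colliders. Since $\pi$ is not $\sigma$-connecting, it has a collider $v\notin\An(C)$. As $v\in U$, there is a directed path $\rho$ from $v$ to $A\cup B$; by symmetry, let it end at $a\in A$. It avoids $C$, so it lies in $H$. Let $b$ be the endpoint of $\pi$ in $B$, and let $w$ be the last node of $\rho$ on the part of $\pi$ from $v$ to $b$. Go backwards along $\rho$ from $a$ to $w$, and then along $\pi$ to $b$. This is a path of $H$ from $A$ to $B$, whose only colliders are those of $\pi$ strictly between $w$ and $b$. These do not include $v$, contradicting the choice of $\pi$.

(b) Suppose that a path from $a$ to $b$ is $\sigma$-connecting given $\an(\{a,b\})$. From any of its nodes, following arrows of the path leads to a collider or an endpoint. Hence the path lies in $\An(\{a,b\})\subseteq L\cup R$, and so it contains an edge between $L$ and $R$. This edge is an exit. Its tail is in $\partial$, so it differs from $a$ and $b$ and belongs to $\an(\{a,b\})$, a contradiction.
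\end{proof}

\subsection{Independence across a split}

\begin{lemma}[The two sides are independent]\label{lem:ind}
Let $P$ satisfy intersection, composition, and \eqref{eq:pmp}. For every split $(L,R)$ and every $C$ with $\partial\subseteq C\subseteq L\cup R$, we have
\[
L\setminus C\ \ci\ R\setminus C\cd C .
\]
\end{lemma}

\begin{proof}
We use induction on the size of $U=L\cup R$, the empty case being trivial. By weak union, it suffices to treat $C=\partial$. Put $A=L\setminus C$ and $B=R\setminus C$.

Call a component $T\subseteq U$ \emph{terminal} if no arrow goes from $T$ to $U\setminus T$. Every node of $U$ lies in $\An(T)$ for some terminal $T$. Since all edges between $L$ and $R$ are exits, a terminal component lies on one side and misses $\partial$; that is, it is contained in $A$ or in $B$. Let $A_0$ consist of the nodes of $A$ that belong to every terminal component contained in $A$, so that $A_0=A$ if there is none. Put $A_1=A\setminus A_0$, and define $B_0$ and $B_1$ likewise.

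Each $a\in A_1$ lies outside some terminal $T\subseteq A$. The pair $(L\setminus T,R)$ is a smaller split, whose boundary is contained in $C\subseteq U\setminus T$. By induction and decomposition, $a\ci B\cd C$. Composition, and the same argument on the other side, give
\begin{equation}\label{eq:one}
A_1\ci B\cd C\qquad\text{and}\qquad A\ci B_1\cd C .
\end{equation}

If $a\in A_0$ and $b\in B_0$, then every terminal component contains $a$ or $b$, so $\an(\{a,b\})=U\setminus\{a,b\}$. The pair is separable by Lemma \ref{lem:split}(b). Thus \eqref{eq:pmp} and \eqref{eq:inter} give
\begin{equation}\label{eq:zero}
A_0\ci B_0\cd C\cup A_1\cup B_1 .
\end{equation}

Weak union turns the second statement of \eqref{eq:one} into $A_0\ci B_1\cd C\cup A_1$. Contraction with \eqref{eq:zero} gives $A_0\ci B\cd C\cup A_1$, and contraction with the first statement of \eqref{eq:one} gives $A\ci B\cd C$.
\end{proof}

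\begin{theorem}[Equivalence of the pairwise and global properties]\label{thm:pair}
A distribution that satisfies intersection and composition is Markovian to a directed mixed graph if and only if it satisfies \eqref{eq:pmp} for that graph.
\end{theorem}

\begin{proof}
Assume \eqref{eq:pmp}, and let $A\sep B\cd C$. Apply Lemma \ref{lem:ind} to the split of Lemma \ref{lem:split}(a); decomposition gives $A\ci B\cd C$. Conversely, the two parts of Lemma \ref{lem:split} show that every separable pair $j,k$ satisfies $j\sep k\cd\an(\{j,k\})$, so a Markovian distribution satisfies \eqref{eq:pmp}.
\end{proof}

\section{Intervened graphs and their Markov property}\label{sec:int}

\subsection{Interventional families and their graphs}
We recall the setting of \cite{ss}. An \emph{interventional family} $\Fam=\{\Pd{i}\}_{i\in V}$ consists of joint distributions on a common product space indexed by $V$. Put
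\[
\cause(k)=\{i\neq k: i\notci_{\Pd{i}}k\},\qquad
\cause(A)=\Big(\bigcup_{k\in A}\cause(k)\Big)\setminus A .
\]
The family is \emph{transitive} if it satisfies the following axiom.

\begin{axiom}[\cite{ss}]\label{ax:trans}
Whenever $i,j,k$ are distinct, $i\in\cause(j)$ and $j\in\cause(k)$ imply $i\in\cause(k)$.
\end{axiom}

By a \emph{structure} we mean a graph $S$ on $V$ whose edges are all arrows $i\to k$ with $i\in\cause(k)$. For a transitive family, applying the axiom along a directed path gives
\begin{equation}\label{eq:sub}
\an_S(k)\subseteq\cause(k).
\end{equation}
Let $S_i$ be $S$ without the arrows into $i$, and put $\icause_i(A)=\an_{S_i}(A)$. The \emph{intervened graph} $G_i$ is obtained from $S_i$ by adding an arc between non-adjacent nodes $j,k\neq i$ whenever
\[
j\notci_{\Pd{i}}k\cd\icause_i(\{j,k\}).
\]
The \emph{causal graph} $G$ is obtained from $S$ by adding an arc between non-adjacent nodes $j,k$ whenever that arc is in $G_i$ for all $i\notin\{j,k\}$.

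\subsection{Direct cause}\label{sec:direct}
The arrows of the structure used in \cite{ss} are the \emph{direct causes}. They are decided by the statement
\begin{equation}\label{eq:test}
i\ci_{\Pd{i}}k\cd\icause_i(k)\setminus\{i\}.
\end{equation}
In the proof of \cite[Proposition 17]{ss}, and explicitly in \cite[Section 8.1]{ss}, direct cause has the following meaning:
\begin{equation}\label{eq:dc}
i\to k \text{ is in } S\quad\Longleftrightarrow\quad i\in\cause(k)\text{ and \eqref{eq:test} fails.}\tag{DC}
\end{equation}
We need only half of this. Call $S$ \emph{saturated} if \eqref{eq:test} holds whenever $i\in\cause(k)$ and $i\to k$ is not in $S$.

Since \eqref{eq:test} itself depends on $S$, the structure is computed in \cite[Section 4.1]{ss} by a \emph{deletion procedure}. It starts with all arrows $i\to k$ for which $i\in\cause(k)$. The first round deletes those with $i\ci_{\Pd{i}}k\cd\cause(k)\setminus\{i\}$. Each later round deletes those that satisfy \eqref{eq:test} for the current $S$, until nothing changes. Deleted arrows are not tested again, so the output need not be saturated. We therefore state our results for an arbitrary structure, which covers both descriptions.

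\subsection{The Markov property of the intervened distributions}

\begin{theorem}[Markov property for intervened graphs]\label{thm:int}
Let $\Fam$ be transitive, let $S$ be a structure, and let $i\in V$ be such that $\Pd{i}$ satisfies intersection and composition. If $S$ is saturated, and in particular if it satisfies \eqref{eq:dc}, then $\Pd{i}$ is Markovian to $G_i$.

For arbitrary $S$, the distribution $\Pd{i}$ is Markovian to $G_i$ if and only if \eqref{eq:test} holds for every $k$ such that $i\in\cause(k)$ and $i,k$ are separable in $G_i$.
\end{theorem}

\begin{proof}
The first claim follows from the second, since separable nodes are not adjacent. By Theorem \ref{thm:pair}, we must decide when \eqref{eq:pmp} holds in $G_i$, where ancestors are given by $\icause_i$.

For a separable pair $j,k\neq i$, the required independence holds because there is no arc between them. For a separable pair $i,k$, it is \eqref{eq:test}, because $i$ has no ancestors in $G_i$. It remains to see that \eqref{eq:test} is automatic when $i\notin\cause(k)$. Put $K=\icause_i(k)\setminus\{i\}$. By \eqref{eq:sub} and Axiom \ref{ax:trans}, $i$ is a cause of no member of $K\cup\{k\}$. Composition gives $i\ci_{\Pd{i}}K\cup\{k\}$, and weak union gives \eqref{eq:test}.
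\end{proof}

\section{Observable families and the causal graph}\label{sec:obs}

\subsection{Causes and ancestors}
Observability is expressed through causes, whereas \eqref{eq:pmp} is expressed through ancestors. The link between them is the identity
\begin{equation}\label{eq:anc}
\an_S(k)=\cause(k)\quad\text{for all }k\in V.
\end{equation}

\begin{proposition}[Causes are ancestors]\label{prop:anc}
Let $\Fam$ be a transitive family whose members satisfy composition. Then \eqref{eq:anc} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $S$ is saturated, and every $\Pd{i}$ satisfies intersection;
\item[(b)] $S$ is the output of the deletion procedure, and no two nodes are causes of each other.
\end{enumerate}
\end{proposition}

\begin{proof}
One inclusion is \eqref{eq:sub}. For the other, let $i\in\cause(k)$.

(a) By Theorem \ref{thm:int}, some path from $i$ to $k$ in $G_i$ is $\sigma$-connecting given $\varnothing$. It has no collider and no arrowhead at $i$, so it is directed.

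(b) Here cause is a strict partial order. It thus suffices to show that $i\to k$ is never deleted when $i$ is a cause of no member of $\cause(k)$. By \eqref{eq:sub}, each round conditions on some $K\subseteq\cause(k)\setminus\{i\}$, and $i\ci_{\Pd{i}}K$ by composition. If also $i\ci_{\Pd{i}}k\cd K$, then contraction and decomposition give $i\ci_{\Pd{i}}k$, a contradiction.
\end{proof}

\subsection{The Markov property of the underlying distribution}
The family is \emph{observable}, with underlying distribution $P$ on the same space, if it satisfies the following axiom. Our proof uses only its first part.

\begin{axiom}[\cite{ss}]\label{ax:obs}
The implication
\[
j\ci_{\Pd{i}}k\cd\icause_i(\{j,k\})\quad\Longrightarrow\quad j\ci_P k\cd\cause(\{j,k\})
\]
holds (a) when $j,k$ are separable in $G$ and $i\notin\{j,k\}$; and (b) when $i=j\in\cause(k)$.
\end{axiom}

\begin{theorem}[Markov property for the causal graph]\label{thm:obs}
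Let $S$ be a structure that satisfies \eqref{eq:anc}, and let $\Fam$ be observable with underlying distribution $P$. If $P$ satisfies intersection and composition, then it is Markovian to $G$.
\end{theorem}

\begin{proof}
Let $j,k$ be separable in $G$. They are not adjacent in $G$, so they are not adjacent in $G_i$ for some $i\notin\{j,k\}$. Thus $j\ci_{\Pd{i}}k\cd\icause_i(\{j,k\})$. Axiom \ref{ax:obs}(a) and \eqref{eq:anc} give $j\ci_P k\cd\an_G(\{j,k\})$, and Theorem \ref{thm:pair} applies.
\end{proof}

\section{Identifying cases that need extra arrows}\label{sec:cases}
Nothing in this section is needed for the proofs above. Its purpose is to show that saturation and \eqref{eq:anc} cannot simply be omitted, and that both can always be arranged.

\subsection{Two counterexamples}
Let $u,v,w$ be independent standard normal variables.

\begin{example}[The deletion procedure can remove too much]\label{ex:one}
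Let $V=\{1,2,3\}$, and let $\Pd{1}$, $\Pd{2}$, and $\Pd{3}$ be the regular Gaussian laws of
\[
(u,\ u+v,\ u+v+w),\qquad (u+v,\ u,\ u+v+w),\qquad (u,\ v,\ w).
\]
Then $\cause(1)=\{2\}$, $\cause(2)=\{1\}$, and $\cause(3)=\{1,2\}$, so the family is transitive. Since $1\ci_{\Pd{1}}3\cd 2$ and $2\ci_{\Pd{2}}3\cd 1$, the first round deletes both arrows into $3$. The output has only the arrows $1\to2$ and $2\to1$. As $2\notci_{\Pd{1}}3\cd1$, the graph $G_1$ is $1\to2\leftrightarrow3$. It separates $1$ and $3$ given $\varnothing$, but their covariance under $\Pd{1}$ is $1$.

Hence \cite[Theorem 26]{ss} fails for the literal output of the procedure, as do Proposition 17 and Theorem 20 of that paper. \erk
\end{example}

\begin{example}[A cause that is not an ancestor]\label{ex:two}
Let $V=\{1,\dots,5\}$. The variable $X_2$ takes values in $\mathbb{R}^2$, and a scalar $t$ in its place stands for $(t,0)$. Define the family by the rows below.
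\[
\begin{array}{c|ccccc}
 & X_1 & X_2 & X_3 & X_4 & X_5\\ \hline
\Pd{1} & u & (u,v) & u & v & w\\
\Pd{2} & v+w & u & u & v & w\\
\Pd{3} & v+w & u+v & u & v & w\\
\Pd{4} & w & u & u & v & v+w\\
\Pd{5} & v & v & u & v & w
\end{array}
\]
The non-empty sets of causes are $\cause(2)=\{1,3\}$, $\cause(3)=\{1,2\}$, and $\cause(5)=\{4\}$, so the family is transitive. Under $\Pd{1}$, each of $X_2$ and $X_3$ determines $X_1$, so the first round deletes both arrows out of $1$. The output has the arrows $2\to3$, $3\to2$, and $4\to5$. It satisfies \eqref{eq:dc}, but not \eqref{eq:anc}.

Each of the dependencies $1\notci4$, $1\notci5\cd4$, and $2\notci4\cd3$ holds under $\Pd{i}$ for all three $i$ outside the pair concerned. Hence $G$ has the arcs $1\leftrightarrow4$, $1\leftrightarrow5$, and $2\leftrightarrow4$. It has neither $2\leftrightarrow5$ nor $3\leftrightarrow5$, since $X_5$ is independent of the other variables under $\Pd{1}$. A path from $2$ to $5$ therefore ends with the exit $4\to5$, or has $1\notin\An(4)$ as a collider. Thus $2\sep5\cd4$.

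For independent standard normal $e_1,\dots,e_5$, let $P$ be the law of
\[
(e_1,\ e_2,\ e_3,\ e_1+e_2+e_4,\ e_1+e_5).
\]
Apart from the constant coordinate of $X_2$, this is a regular Gaussian law, so it satisfies intersection and composition. We have $j\ci_P k\cd\cause(\{j,k\})$ for all pairs except $\{1,4\}$, $\{1,5\}$, $\{2,4\}$, and $\{4,5\}$. These four pairs are adjacent in $G$, so Axiom \ref{ax:obs}(a) holds. Part (b) concerns only the last of them, for which its premise is false. The family is therefore observable. However, the covariance of $e_2$ and $X_5$ given $X_4$ is $-1/3$, so $P$ is not Markovian to $G$.

Hence \cite[Theorem 28]{ss} fails without \eqref{eq:anc}, under either description of direct cause. \erk
\end{example}

\subsection{Restoring arrows}
Start with the output $S$ of the deletion procedure. Add every missing arrow $i\to k$ such that $i\in\cause(k)$ and either \eqref{eq:test} fails or $i\notin\an_S(k)$. Repeat with the new $S$ until there is nothing to add, and call the result the \emph{restored structure}. No arrow is added if the original output has the properties asserted for it in \cite[Proposition 17 and Theorem 20]{ss}.

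\begin{corollary}[Markov properties for the restored structure]\label{cor:repair}
Let $\Fam$ be transitive, and define $G_i$, $G$, and observability from the restored structure. Each $\Pd{i}$ that satisfies intersection and composition is Markovian to $G_i$. If the family is observable and its underlying distribution satisfies intersection and composition, then that distribution is Markovian to $G$.
\end{corollary}

\begin{proof}
The restoration only adds arrows, so it stops. By the stopping rule and \eqref{eq:sub}, its result is saturated and satisfies \eqref{eq:anc}. Apply Theorems \ref{thm:int} and \ref{thm:obs}.
\end{proof}

\section{Summary and discussion}\label{sec:summary}
We have derived the Markov properties of interventional families from one lemma about paths and one induction. The simplification comes from carrying a split through the induction, instead of a separation statement. When a node is moved into or out of a conditioning set, separation has to be checked again by an argument about paths, whereas a split restricts at once to any smaller ancestral set. Cycles need no separate treatment, since a terminal component is removed just as a childless node would be. Maximality does not arise, since the induction meets only separable pairs.

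Section \ref{sec:pair} uses nothing about probability beyond the properties listed in Section \ref{sec:prelim}, so Theorem \ref{thm:pair} holds for abstract compositional graphoids. The examples of Section \ref{sec:cases} concern only the choice of arrows. The restored structure is one choice that secures both Markov properties; we do not claim that it is minimal, or that every restored arrow should be interpreted as a direct cause.

\end{document}
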